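\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\n}{\nabla}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The prescribed $L_p$ quotient curvature problem]
{A short proof for the prescribed $L_p$ quotient curvature problem and its eigenvalue problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence, uniqueness and convexity theorems of Mei, Wang and Weng for the prescribed $L_p$ quotient curvature problem with $p>1$. One gradient estimate and one homotopy cover the three cases $p>k-l+1$, $p=k-l+1$ and $p<k-l+1$. Strict convexity comes from a direct lower bound for the principal radii.
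\end{abstract}

\maketitle

\section{Introduction}

Fix integers $0\le l<k\le n$ and a real number $p>1$. The subject of this note is the following question.

\medskip
\textit{For which positive smooth functions $f$ on $\Sn$ does the equation
\begin{equation}\label{geo}
\frac{H_k(\kappa)}{H_l(\kappa)}=f(\nu)\ip{X}{\nu}^{1-p}
\end{equation}
hold on some closed, strictly convex hypersurface $\Sigma\subset\RR^{n+1}$?}
\medskip

\noindent We write $X$, $\nu$ and $\kappa$ for the position, outer unit normal and principal curvatures of $\Sigma$, and $H_j$ for the normalized elementary symmetric functions. Let $u$ be the support function of $\Sigma$ and $\sigma$ the round metric. The principal radii are the eigenvalues of $A=A[u]:=\n^2u+u\sigma$, so \eqref{geo} reads
\begin{equation}\label{sup}
\frac{H_{n-l}(A)}{H_{n-k}(A)}=f^{-1}u^{p-1}\quad\text{on }\Sn .
\end{equation}
This equation is elliptic on the class of admissible functions (Definition \ref{adm}), which for $l>0$ is larger than the class $A>0$.

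The limiting case $p=1$ was studied by Guan-Guan \cite{GG} and Guan-Ma-Zhou \cite{GMZ}. For $k=n$, Equation \eqref{sup} is the $L_p$ Christoffel-Minkowski problem, treated by Hu-Ma-Shen \cite{HMS} and Guan-Xia \cite{GX}; see also the flow approach of Zhang \cite{Z}. For $l=0$ and $k<n$, existence is due to Guan-Ren-Wang \cite{GRW}, Lee \cite{Lee} and Hu-Ivaki \cite{HI}, depending on $p$. Mei-Wang-Weng \cite{MWW} settled the general quotient. Their sufficient condition for convexity is
\begin{equation}\label{cvx}
\n^2g+g\sigma\ge0,\qquad\text{where } g:=f^{\frac1{p+k-l-1}}.
\end{equation}
Our purpose is to give a simpler proof of their results \cite[Theorems 1.1--1.4]{MWW}, which we collect in one statement. The known cases $k=n$ and $l=0$ are included because they need no extra work.

\begin{thm}\label{main}
Let $0\le l<k\le n$ and let $f$ be positive and smooth on $\Sn$.
\begin{enumerate}
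\item If $p=k-l+1$, there is exactly one $\tau>0$ for which
\[
\frac{H_{n-l}(A)}{H_{n-k}(A)}=\tau f^{-1}u^{k-l}
\]
has a positive, smooth, admissible solution. This solution is unique up to dilation.
\item If $p>k-l+1$, Equation \eqref{sup} has exactly one positive, smooth, admissible solution.
\item Under \eqref{cvx}, the solutions in {\rm(1)} and {\rm(2)} are strictly spherically convex.
\item Let $1<p<k-l+1$ and let $f$ be even. If $l>0$, assume \eqref{cvx}. Then \eqref{sup} has a positive, smooth, even, strictly spherically convex solution. The $C^2$ norm of every such solution is bounded in terms of $n,k,l,p,\min f$ and $\|f\|_{C^2}$.
\end{enumerate}
\end{thm}

Positivity is no restriction in the uniqueness statements: an admissible solution cannot vanish, by the equation, and $\int u=\int H_1(A)>0$. Passing from support functions to hypersurfaces, we obtain the geometric form \cite[Theorem 1.5]{MWW}.

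\begin{thm}\label{main-geo}
Let $0\le l<k\le n$, and let $f$ be positive, smooth and satisfy \eqref{cvx}. Then \eqref{geo} has a unique smooth, closed, strictly convex solution if $p>k-l+1$, and an origin-symmetric one if $1<p<k-l+1$ and $f$ is even. If $p=k-l+1$, then \eqref{geo} with $\gamma f$ in place of $f$ has a smooth, closed, strictly convex solution for exactly one $\gamma>0$, and it is unique up to dilation.
\end{thm}

The proof in \cite{MWW} has a separate existence argument for each range of $p$. It uses the continuity method for $p>k-l+1$, and a logarithmic gradient estimate followed by a limit for $p=k-l+1$. For $p<k-l+1$ it combines a second gradient estimate, Guan's non-collapsing lemma \cite{G} (proved with the John ellipsoid), and a degree computation resting on a uniqueness theorem for the isotropic equation. Recent work such as \cite{HI26} follows this last scheme as well. Convexity is obtained in \cite{MWW} by the constant rank method of Bian-Guan \cite{BG}. A shorter route to that step is the viscosity argument of Bryan-Ivaki-Scheuer \cite{BIS}.

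Put $q=(p-1)/(k-l)$. The present proof differs in three places.

First, we bound $|X|/u^\theta$ with $\theta=\min\{q,1\}$. This is the test function of Hu-Ivaki \cite{HI}, used in \cite{HI,MWW} for $\theta<q<1$. Replacing $|X|$ by a single component of $X$ reduces the computation to one line and gives the endpoint exponent, so the same estimate serves all $q>0$. Non-collapsing then follows by integration along one arc.

Second, we deform the exponent $q$ to $2$, while a nonlocal factor fixes the scale. The eigenvalue case $q=1$ then plays no special role. At $q=2$ the isotropic solution is unique by the maximum principle, and the degree is read off at once. Deforming an exponent in this way is familiar from Schoen's work on the Yamabe equation \cite{Schoen}, and the reduction to the Leray-Schauder degree is the device of Li \cite{Li}.

Third, we bound the principal radii of strictly convex solutions from below. The local computation is adapted from \cite{BIS}, which builds on \cite[Lemma 5]{BCD}. We carry it out at a single point, against a global Hopf barrier. No degenerate solutions, eigenvalue multiplicities or viscosity theory are involved. For quantitative constant rank theorems in general, see \cite{SW}.

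Apart from basic facts on support functions and the maximum principle, we quote only Lemma \ref{alg}, the Evans-Krylov and Schauder estimates, and the Leray-Schauder degree.

\medskip
\textbf{Plan of the paper.} Section \ref{sec2} fixes notation and records the identities we need. Section \ref{sec3} contains the a priori estimates and the existence proof for all $p>1$. Section \ref{sec4} proves uniqueness for $p\ge k-l+1$.

\section{Preliminaries}\label{sec2}

For a symmetric $n\times n$ matrix $A$, let $H_j(A)$ be the $j$th elementary symmetric function of its eigenvalues divided by $\binom nj$, with $H_0=1$. Let $\Gamma_a=\{A:H_1(A),\dots,H_a(A)>0\}$. In particular, $\Gamma_n$ consists of the positive definite matrices.

\begin{defn}\label{adm}
A function $u\in C^2(\Sn)$ is admissible if $A[u]\in\Gamma_{n-l}$ everywhere, and strictly spherically convex if $A[u]>0$ everywhere.
\end{defn}

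In the latter case $u$ is the support function of a convex body whose boundary is parametrized by $X=\n u+ux$, $x\in\Sn$. The next lemma is classical, see \cite{Spruck} and \cite[Chapter XV]{Lieb}.

\begin{lem}\label{alg}
Let $0\le b<a\le n$. On the open convex cone $\Gamma_a$, the function $(H_a/H_b)^{1/(a-b)}$ is concave, has positive definite derivative, and is at most $H_j^{1/j}$ for $1\le j\le a$.
\end{lem}

On $\Gamma_{n-l}$ we set
\[
F=\Big(\frac{H_{n-l}}{H_{n-k}}\Big)^{\frac1{k-l}},\qquad
F^{ij}=\frac{\partial F}{\partial A_{ij}},\qquad
F^{ij,rs}=\frac{\partial^2F}{\partial A_{ij}\partial A_{rs}},\qquad
\cF=\sum_iF^{ii}.
\]
The matrix $(F^{ij})$ is diagonal when $A$ is. Homogeneity, concavity and $F(I)=1$ give
\begin{equation}\label{euler}
F^{ij}A_{ij}=F,\qquad F^{ij}(A)B_{ij}\ge F(B)\ \text{ for }B\in\Gamma_{n-l},\qquad \cF\ge1 .
\end{equation}
We also recall the well-known inverse concavity of $F$.

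\begin{lem}\label{inv}
If $A=\operatorname{diag}(\lambda_1,\dots,\lambda_n)>0$ and $E$ is symmetric, then
\[
\cQ(E):=\frac2F(F^{ij}E_{ij})^2-F^{ij,rs}E_{ij}E_{rs}\le2\sum_{i,j}F^{ii}\frac{E_{ij}^2}{\lambda_j}.
\]
\end{lem}

\begin{proof}
The function $1/F(B^{-1})=(H_k/H_l)^{1/(k-l)}(B)$ is concave in $B>0$. Differentiate it twice at $t=0$ along $B=A^{-1}-tA^{-1}EA^{-1}$, for which $B^{-1}=A+tE+t^2EA^{-1}E+O(t^3)$.
\end{proof}

Now let $u$ be smooth and admissible. We regard $F=F(A[u])$ as a function on $\Sn$ and write $L=L_u=F^{ij}\n_i\n_j$. Additional lower indices denote covariant derivatives in an orthonormal frame. By the Ricci identity, $A_{ijs}$ is totally symmetric and $A_{11ii}=A_{ii11}+A_{11}-A_{ii}$ for each $i$. The $\RR^{n+1}$-valued function $X=\n u+ux$ satisfies $X_i=A_{is}e_s$ and $X_{ij}=A_{ijs}e_s-A_{ij}x$. Contracting with $F^{ij}$, we get
\begin{equation}\label{LX}
Lu=F-u\cF\le F-u,\qquad LX=\n F-Fx,
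\end{equation}
and, at a point where $A=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$,
\begin{equation}\label{LA}
F^{ii}A_{11ii}=\cF\lambda_1-F+F_{11}-F^{ij,rs}A_{ij1}A_{rs1}.
\end{equation}

\section{Case $p>1$: existence}\label{sec3}

With $q=(p-1)/(k-l)$ and $g$ as in \eqref{cvx}, consider the equation
\begin{equation}\label{eq}
F(A[u])=\mu\,u^qg^{-1-q},\qquad\mu>0\ \text{ constant}.
\end{equation}
For $\mu=1$ this is \eqref{sup}. For $q=1$ it is the eigenvalue problem, with $\tau=\mu^{k-l}$. Replacing $u$ by $su$ replaces $\mu$ by $s^{1-q}\mu$.

\subsection{A priori estimates}

In this subsection $g$ is any positive smooth function and $q$ ranges over a compact interval $J\subset(0,\infty)$, which may contain $1$. The positive constants $c,C$ depend only on $n,k,l,J,\min g$ and $\|g\|_{C^2}$.

\begin{thm}\label{est}
Let $u$ be a positive, smooth, admissible solution of \eqref{eq} with $\max u=1$. If $q<1$, suppose that $u$ is even and $A>0$. Then
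\[
c\le\mu\le C,\qquad u\ge c,\qquad\|u\|_{C^3}\le C,
\]
and $A$ stays in a compact subset of $\Gamma_{n-l}$ that depends on the same data. For $0<\alpha<1$, the norm $\|u\|_{C^{4,\alpha}}$ is bounded in terms of these data, $\alpha$ and $\|g\|_{C^3}$. If $A>0$ and $\n^2g+g\sigma\ge0$, then also $A\ge c\sigma$.
\end{thm}

The theorem is the union of the next three lemmas, in which its hypotheses are in force. Let $x_*$ be a minimum point of $u$ and $m=u(x_*)$. Note that $A(x_*)\ge m\sigma$.

\begin{lem}\label{C1}
With $\theta=\min\{q,1\}$ we have $|\n u|\le Cu^\theta$. Moreover, $m\ge c$ and $c\le\mu\le C$.
\end{lem}

\begin{proof}
At a maximum point $y$ of $u$ we have $F\le H_1(A)\le1$. Hence $\mu\le C$, and $F\le Cu^q\le Cu^\theta$ on $\Sn$.

Let $|X|/u^\theta$ attain its maximum $N$ at $x_0$, and put $e=X(x_0)/|X(x_0)|$. The function $\ip Xe-Nu^\theta$ is nonpositive and vanishes at $x_0$. By \eqref{LX}, \eqref{eq} and $\theta\le1$,
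\[
LX=F\Big(\frac quX-(1+q)(x+\n\log g)\Big),\qquad L(u^\theta)\le\theta u^{\theta-1}(F-u).
\]
So at $x_0$, where $Nu^\theta=|X|$,
\[
0\ge L\big(\ip Xe-Nu^\theta\big)\ge(q-\theta)\frac Fu|X|+\theta|X|-CF\ge(\theta N-C)u^\theta .
\]
Thus $N\le C$, which gives the gradient bound.

If $q\ge1$, this bound says $|\n\log u|\le C$, so $m\ge c$. Let $q<1$; we may assume $m<1/2$. The convex body with support function $u$ contains $X(y)=y$, so $u(x)\ge\ip xy$ for all $x$. By evenness we may choose $y$ with $d:=\operatorname{dist}(x_*,y)\le\pi/2$. Move along the shortest arc from $x_*$ to $y$, and let $t$ be the distance at which $u$ first equals $2m$. Then
\[
2m\ge\cos(d-t)\ge\sin t\ge\frac{2t}\pi,\qquad\text{and hence}\qquad m\le C(2m)^qt\le\pi C(2m)^qm .
\]
Again $m\ge c$. Finally, \eqref{euler} gives $F\ge m$ at $x_*$, and therefore $\mu\ge c$.
\end{proof}

The upper bound for $A$ is standard.

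\begin{lem}\label{C2}
The matrix $A$ stays in a fixed compact subset of $\Gamma_{n-l}$, and the $C^3$ and $C^{4,\alpha}$ bounds of Theorem \ref{est} hold.
\end{lem}

\begin{proof}
Let $A(\xi,\xi)$ attain its maximum $\lambda_1>0$ over all unit tangent vectors at $\xi=e_1$, and diagonalize $A$ at that point. Parallel transport of $e_1$ along geodesics shows that $A_{11ii}\le0$ for each $i$. Since $u_{11}=\lambda_1-u\ge-1$, Equation \eqref{eq} and Lemma \ref{C1} give $F_{11}\ge qFu_{11}/u-C\ge-C$. By \eqref{LA} and concavity,
\[
\lambda_1\le\cF\lambda_1\le F-F_{11}\le C .
\]
As $H_1(A)>0$, we get $|A|\le C$. Also $H_j(A)\ge F^j\ge c$ for $1\le j\le n-l$ by Lemma \ref{alg}. This proves the first claim.

Equation \eqref{eq} is therefore concave and uniformly elliptic at $u$, with $\|u\|_{C^2}\le C$. The Evans-Krylov theorem \cite[Section 17.4]{GT} bounds a H\"older norm of $\n^2u$. Schauder estimates for the differentiated equation give the remaining bounds.
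\end{proof}

\begin{lem}\label{low}
If $A>0$ and $\n^2g+g\sigma\ge0$, then $A\ge c\sigma$.
\end{lem}

\begin{proof}
Put $h(x)=\ip x{x_*}$. Since $A(x_*)\ge m\sigma$ and $|\n A|\le C$, there is $\delta\ge c$ such that
\begin{equation}\label{cap}
A\ge\frac m2\sigma\quad\text{on the cap }\{h>1-\delta\}.
\end{equation}
Let $\phi=\varepsilon e^{Nh}$, where $N>0$ will be chosen below and $\varepsilon>0$ is the largest number with $A\ge\phi\sigma$ on $\Sn$. At some point $x_0$ we then have $A=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ with $\lambda_1=\phi$. We claim that
\begin{equation}\label{touch}
L\phi\le C(\phi+|\n\phi|)\quad\text{at }x_0,
\end{equation}
with $C$ independent of $N$ and $\varepsilon$.

Write $E_{ij}=A_{ij1}(x_0)$. Fix $i$, transport the frame in parallel along $t\mapsto\exp_{x_0}(te_i)$, and set $\xi(t)=e_1-t\sum_{j\ge2}\lambda_j^{-1}E_{ij}e_j$. The function $(A-\phi\sigma)(\xi,\xi)$ is nonnegative and vanishes at $t=0$. Its first derivative there gives $E_{1i}=\phi_i$. Its second derivative gives
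\begin{equation}\label{second}
\phi_{ii}\le A_{11ii}-4\sum_{j\ge2}\frac{E_{ij}^2}{\lambda_j}+2\sum_{j\ge2}(\lambda_j-\phi)\frac{E_{ij}^2}{\lambda_j^2}
\le A_{11ii}-2\sum_{j\ge2}\frac{E_{ij}^2}{\lambda_j}.
\end{equation}
Let $\widehat E$ be $E$ with its first row and column replaced by zero, so that $|E-\widehat E|\le2|\n\phi|$. By Lemma \ref{C2}, $|E|$ and the coefficients of the quadratic form $\cQ$ are bounded by $C$. Applying Lemma \ref{inv} to $\widehat E$, we find
\begin{equation}\label{QE}
\cQ(E)\le\cQ(\widehat E)+C|\n\phi|\le2\sum_{i,j\ge2}F^{ii}\frac{E_{ij}^2}{\lambda_j}+C|\n\phi|.
\end{equation}
In terms of $w=1/F=\mu^{-1}g^{1+q}u^{-q}$, identity \eqref{LA} reads
\[
F^{ii}A_{11ii}=\cF\phi-F^2(w_{11}+w)+\cQ(E),
\]
and differentiating $w$ twice yields
\[
\frac{w_{11}+w}w=(1+q)\frac{g_{11}+g}g-q\frac{u_{11}+u}u+q(1+q)\Big(\frac{g_1}g-\frac{u_1}u\Big)^2\ge-\frac qu\phi .
\]
Hence $F^{ii}A_{11ii}\le C\phi+\cQ(E)$. Now multiply \eqref{second} by $F^{ii}$, sum over $i$ and use \eqref{QE}. This proves \eqref{touch}.

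Since $\n^2h=-h\sigma$, inequality \eqref{touch} says that $N^2F^{ij}h_ih_j-Nh\cF\le C(1+N|\n h|)$. Uniform ellipticity, Cauchy's inequality and $|\n h|^2=1-h^2$ turn this into
\[
cN^2(1-h^2)-Nh\cF\le C\quad\text{at }x_0.
\]
The left side is at least $N/2$ if $h\le-1/2$, and at least $c\delta N^2/2-CN$ if $-1/2\le h\le1-\delta$. Fix $N$, depending only on the data, so large that both cases are impossible. Then $x_0$ lies in the cap \eqref{cap}, so $\phi(x_0)\ge m/2$. Consequently $A\ge\phi\sigma\ge\frac m2e^{-2N}\sigma$ on $\Sn$.
\end{proof}

\subsection{Proof of Theorem \ref{main}: existence}

We use the following consequence of Leray-Schauder degree theory \cite[Chapter 2]{Nir}. Let $\cO$ be a bounded open subset of a Banach space $\cB$. Let $K:[0,1]\times\overline{\cO}\to\cB$ be continuous with relatively compact image, and suppose that no $T_t=\mathrm{Id}+K(t,\cdot)$ vanishes on $\partial\cO$. If $T_0$ has exactly one zero, and its Fr\'echet derivative there is the identity, then $T_1$ has a zero in $\cO$.

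\begin{proof}[\textbf{Proof of existence}]
Fix $\alpha\in(0,1)$. In parts (1)--(3) let $\cB=C^{4,\alpha}(\Sn)$, and in part (4) let $\cB$ be its subspace of even functions. Let $\Gamma=\Gamma_{n-l}$ in parts (1) and (2), and $\Gamma=\Gamma_n$ in parts (3) and (4). Denote by $\bar u$ the mean value of $u$. For $0\le t\le1$ put
\[
q_t=2(1-t)+tq,\qquad g_t=1-t+tg,\qquad
P_t(u)=F(A[u])-\bar u^{\,2-q_t}u^{q_t}g_t^{-1-q_t}.
\]
Evenness and the inequality in \eqref{cvx} pass from $g$ to $g_t$, and $q_t<1$ occurs only in part (4).

\emph{The zeros are bounded.} Let $u\in\cB$ satisfy $u>0$, $A[u]\in\Gamma$ and $P_t(u)=0$. Then $u$ is smooth by elliptic regularity. With $M=\max u$, the function $v=u/M$ solves \eqref{eq} with data $q_t,g_t$ and
\[
\mu=M\,\bar v^{\,2-q_t}.
\]
Theorem \ref{est} bounds $\mu$ and $v$ from above and below, uniformly in $t$. Hence $c\le M\le C$. The theorem also bounds $\|v\|_{C^{4,\alpha}}$ and confines $A[v]$ to a compact subset of $\Gamma$; its last assertion is needed only when $\Gamma\ne\Gamma_{n-l}$. So for $R$ large, all these zeros lie in the open set
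\[
\cO=\{u\in\cB:\ \|u\|_{C^{4,\alpha}}<R,\ \ u>R^{-1},\ \ A[u]-R^{-1}\sigma\in\Gamma\}.
\]
For $u\in\overline{\cO}$ we have $u\ge R^{-1}$, and $A[u]$ lies in a fixed compact subset of $\Gamma$. In particular, $P_t$ has no zero on $\partial\cO$.

\emph{Reduction to a compact map.} Let $S=\Delta-1$. For $u\in\overline{\cO}$, the operators $S$ and $L_u-1$ are isomorphisms $C^{j+2,\alpha}\to C^{j,\alpha}$ for $j=0,1,2$, with uniformly bounded inverses. Define
\[
T_t(u)=S^{-1}(L_u-1)^{-1}S\,P_t(u).
\]
This map has the same zeros as $P_t$. It takes values in $\cB$, since in part (4) each operation preserves evenness. The fourth order terms of $SP_t(u)$ and of $(L_u-1)Su$ agree. Their difference $Z_t(u)$ is thus a smooth function of $t$, $x$, $\bar u$ and the derivatives of $u$ of order at most three, and so it is bounded in $C^{1,\alpha}$. Therefore
\[
T_t(u)-u=S^{-1}(L_u-1)^{-1}Z_t(u)
\]
is bounded in $C^{5,\alpha}$. As a map of $(t,u)$ into $\cB$, it is continuous and has relatively compact image.

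\emph{The initial equation.} At $t=0$ the equation is $F(A[u])=u^2$. At a maximum of $u$ it gives $u^2\le u$, and at a minimum $u^2\ge u$. So $u\equiv1$ is the only zero. There $L_u=\frac1n\Delta$, and the derivative of $P_0$ is $\frac1n\Delta-1=L_u-1$, which commutes with $S$. Since $P_0(1)=0$, the derivative of $T_0$ at $1$ is the identity.

It follows that $P_1$ has a zero $u\in\cO$. It solves \eqref{eq} with $\mu=\bar u^{\,2-q}$ and $A[u]\in\Gamma$. If $q=1$, take $\tau=\mu^{k-l}$. If $q\ne1$, then $\mu^{1/(q-1)}u$ solves \eqref{sup}. This proves existence in (1), (2) and (4). Under \eqref{cvx}, it also provides a strictly spherically convex solution in (1) and (2).

Finally, let $u$ be any solution as in (4) and $M=\max u$. Then $u/M$ solves \eqref{eq} with $\mu=M^{q-1}$. Since $q<1$, Theorem \ref{est} gives $M\le C$ and the stated $C^2$ bound.
\end{proof}

\section{Case $p\ge k-l+1$: uniqueness}\label{sec4}

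What remains is the usual comparison by dilation (cf.\ \cite{HMS,MWW}).

\begin{proof}[\textbf{End of the proof of Theorem \ref{main}}]
Let $q\ge1$, and let $u,v$ be positive admissible solutions of \eqref{eq} with constants $\mu,\mu'$. Put $s=\max(u/v)$ and $z=sv-u\ge0$. By \eqref{euler},
\begin{equation}\label{comp}
L_vz\le F^{ij}(A[v])\,A[z]_{ij}\le sF(A[v])-F(A[u])=g^{-1-q}(\mu'sv^q-\mu u^q).
\end{equation}
At a zero of $z$ we have $L_vz\ge0$ and $u=sv$. Hence $\mu s^{q-1}\le\mu'$.

If $q>1$ and $\mu=\mu'=1$, this gives $u\le v$, and $u=v$ by symmetry. If $q=1$, it gives $\mu\le\mu'$, and $\mu=\mu'$ by symmetry. Then \eqref{comp} becomes $L_vz\le\mu g^{-2}z$, and the strong maximum principle yields $z\equiv0$.

This proves uniqueness in (1) and (2). Under \eqref{cvx} the solutions therefore coincide, up to dilation, with the strictly spherically convex ones found in Section \ref{sec3}, which proves (3).
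\end{proof}

\end{document}
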